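# A short proof of the Mitrea–Taylor–Vasy theorem by convex penalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitrea, Taylor and Vasy proved that on an almost convex Lipschitz domain the form domain of the Hodge Laplacian, with absolute or relative boundary conditions, lies in $H^1$. We give a short self-contained proof that uses no boundary regularity theory and no boundary integrals. The boundary is replaced by a convex weight on $\mathbb R^n$, and the $H^1$ bound comes from one commutator. The proof needs only a Lipschitz metric.

## 1. Introduction

### The theorem

Let $M$ be a smooth compact $n$-manifold with a Lipschitz Riemannian metric $g$. Let $\Omega\subset M$ be a Lipschitz domain: near each boundary point, in some smooth chart, $\Omega$ is the region above the graph of a Lipschitz function. Forms may have mixed degree. We take them to be real, since real and imaginary parts can be treated separately.

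Write $(\cdot,\cdot)_g$ for the $L^2$ product and $\delta_g$ for the formal adjoint of $d$. Let $\nu$ be the unit conormal and $\vee$ the interior product. Set

$$
\begin{aligned}
X_A(\Omega,g)&=\{u\in L^2:\ du,\ \delta_g u\in L^2,\ \nu\vee u|_{\partial\Omega}=0\},\\
X_R(\Omega,g)&=\{u\in L^2:\ du,\ \delta_g u\in L^2,\ \nu\wedge u|_{\partial\Omega}=0\}.
\end{aligned}
$$

As usual, these boundary values are defined by Green's formula. Thus $\nu\vee u=0$ means

$$
(u,d\eta)_g=(\delta_g u,\eta)_g\qquad\text{for all }\eta\in C^\infty(\overline\Omega), \tag{1}
$$

or equivalently for all $\eta\in H^1(\Omega)$. The condition $\nu\wedge u=0$ is (1) with $d$ and $\delta_g$ exchanged. For $u\in H^1$ these are the ordinary trace conditions, and we put $H^1_A=H^1\cap X_A$ and $H^1_R=H^1\cap X_R$.

The Hodge Laplacians $H_A$ and $H_R$ are the operators of the closed form $\|du\|_g^2+\|\delta_gu\|_g^2$ on $X_A$ and $X_R$. Hence $\mathcal D(H_A^{1/2})=X_A$ and $\mathcal D(H_R^{1/2})=X_R$.

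The domain $\Omega$ is *almost convex* if it is an increasing union of $C^2$ domains $\Omega_\ell$ whose second fundamental forms are uniformly bounded below. Explicitly, $\Omega_\ell$ has a $C^2$ defining function $\rho_\ell$, negative inside and with nonzero gradient on $\partial\Omega_\ell$, and on each compact subset of a chart

$$
D^2\rho_\ell(y)[\tau,\tau]\ge -K\,|\nabla\rho_\ell(y)|\,|\tau|^2
\qquad\text{if } y\in\partial\Omega_\ell,\ \ \nabla\rho_\ell(y)\cdot\tau=0, \tag{2}
$$

with $K>0$ independent of $\ell$. The definition in [MTV, §3] asks that $C_1^{-1}\le|d\rho_\ell|\le C_1$ on $\partial\Omega_\ell$ and $\operatorname{Hess}_g\rho_\ell\ge -C_2g$ on $T\partial\Omega_\ell$. This gives (2), because the Riemannian and coordinate Hessians differ by $O(|d\rho_\ell|)$.

**Theorem.** *If $\Omega$ is an almost convex Lipschitz domain, then*

$$
\mathcal D(H_A^{1/2})=H^1_A,\qquad \mathcal D(H_R^{1/2})=H^1_R,
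$$

*and $\|u\|_{H^1}\le C(\|u\|_g+\|du\|_g+\|\delta_gu\|_g)$ on both spaces.*

For $g\in C^2$ this is Theorem 4.1 of Mitrea, Taylor and Vasy [MTV].

### Earlier proofs

The smooth case is due to Gaffney [G] and Friedrichs [F]. Convex domains in $\mathbb R^3$ are treated in [S, ABDG]. Mitrea [M] treated forms under convexity or exterior ball hypotheses, and [MTV] extends his argument. The method goes back to the scalar theory [Gr, Ch. 3] and has three parts.

1. Solve a boundary problem on smooth approximating domains, and invoke regularity up to the boundary there.
2. Prove an integral identity whose boundary term contains the second fundamental form. In the almost convex case, absorb that term by a trace inequality that is uniform in $\ell$.
3. Pass to the limit in the domains.

The simplest later treatments I know keep this method. They are those of Pauly [P] for Euclidean convex domains, Pauly and Waurick [PW] for convex domains in $\mathbb R^3$, and Pankrashkin [Pk] for the related MIT bag operator. Filonov and Prokhorov [FP] use it in $\mathbb R^3$ with $W^{1,3}$ coefficients.

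### What is new

The contribution is a proof that dispenses with parts 1 and 2. On a convex set $G$ we solve $(\lambda+d-\delta)v=f$ by solving it on all of $\mathbb R^n$ with a weight $e^{-t\psi}$, where $\psi\ge0$ is convex and vanishes exactly on $\overline G$. The Fourier transform gives an $H^1$ solution, and a commutator gives a bound independent of $t$. The boundary condition follows from Cauchy–Schwarz as $t\to\infty$ (§2). A Neumann series handles the metric (§3), and a change of coordinates makes $\Omega$ locally convex (§4).

Only textbook real and functional analysis is used. In particular the Gaffney–Friedrichs theorem for smooth domains is a consequence of the proof, not an input. We need neither a $C^2$ metric nor a uniform Lipschitz bound on the $\Omega_\ell$.

The ingredients have precedents. Identity (4) is the flat formula for Witten's Laplacian [W], a real analogue of Hörmander's weighted identity [H]. Convex penalization is used for scalar Neumann problems by Da Prato and Lunardi [DL], and it resembles the infinite mass limit for Dirac operators [BKMP]. A first-order resolvent equation is also used in [Pk]. The shear in §4 appears in [FP] for domains with an exterior ball condition; see also [MMY] on semiconvex domains. I claim no novelty for the statement of Lemma 5, whose proof borrows the doubling of variables from the theory of viscosity solutions.

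## 2. Convex sets with the Euclidean metric

In this section $\delta$, the norms and the inner products are Euclidean, and $X_A(G)$ refers to the Euclidean metric. Derivatives $\partial_j$ act on coefficients, and $|\nabla v|^2=\sum_j|\partial_jv|^2$. Let $e_j=dx_j\wedge{}$ and let $\iota_j$ be its adjoint. Then $e_j\iota_k+\iota_ke_j$ equals $1$ if $j=k$ and $0$ otherwise.

Let $V:\mathbb R^n\to\mathbb R$ be smooth and convex, with bounded gradient. Write $L^2_V=L^2(\mathbb R^n,e^{-V}dx)$, with norm $\|\cdot\|_V$. In this space the formal adjoint of $\partial_j$ is $\partial_j^*=-\partial_j+V_j$, where $V_j=\partial_jV$. So the formal adjoint of $d=\sum e_j\partial_j$ is

$$
\delta_V=\sum_j \iota_j\partial_j^* .
$$

Since $\nabla V$ is bounded, the space $H^1_V=\{v: v,\nabla v\in L^2_V\}$ equals $e^{V/2}H^1(\mathbb R^n)$, with equivalent norms. Thus $C_c^\infty$ is dense in $H^1_V$. Both $d$ and $\delta_V$ are bounded from $H^1_V$ to $L^2_V$.

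**Lemma 1.** *For $\lambda>0$ and $f\in L^2_V$ there is $v\in H^1_V$ with $(\lambda+d-\delta_V)v=f$, and*

$$
\lambda^2\|v\|_V^2+\|\nabla v\|_V^2\ \le\ \lambda^2\|v\|_V^2+\|dv\|_V^2+\|\delta_Vv\|_V^2\ =\ \|f\|_V^2. \tag{3}
$$

*Proof.* We have

$$
e^{-V/2}(d-\delta_V)e^{V/2}=\sum_j(e_j+\iota_j)\partial_j+\tfrac12\sum_jV_j\,(e_j-\iota_j).
$$

The first sum has the skew-Hermitian symbol $i\sum\xi_j(e_j+\iota_j)$, whose square is $-|\xi|^2$. By Plancherel's theorem it is skew-adjoint on $L^2(\mathbb R^n)$ with domain $H^1(\mathbb R^n)$. The second sum is bounded and skew-symmetric. So the total is skew-adjoint with domain $H^1(\mathbb R^n)$, and $\lambda+d-\delta_V:H^1_V\to L^2_V$ is bijective.

By density it suffices to prove (3) for $v\in C_c^\infty$, with $f=(\lambda+d-\delta_V)v$. The equality follows by expanding the square, since $(v,dv)_V=(v,\delta_Vv)_V$ and $(dv,\delta_Vv)_V=(ddv,v)_V=0$.

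For the inequality, the commutator $[\partial_j,\partial_k^*]=V_{jk}=\partial_j\partial_kV$ gives

$$
d\delta_V+\delta_Vd=\sum_{j,k}\bigl(e_j\iota_k\,\partial_j\partial_k^*+\iota_ke_j\,\partial_k^*\partial_j\bigr)
=\sum_j\partial_j^*\partial_j+\sum_{j,k}V_{jk}\,e_j\iota_k. \tag{4}
$$

Pairing with $v$, we get

$$
\|dv\|_V^2+\|\delta_Vv\|_V^2=\|\nabla v\|_V^2+\int\sum_{j,k}V_{jk}\langle\iota_kv,\iota_jv\rangle\,e^{-V}dx .
$$

The last integrand is nonnegative because $(V_{jk})$ is positive semidefinite. ∎

**Proposition 2.** *Let $G\subset\mathbb R^n$ be bounded, open and convex, and let $\lambda>0$. For each $f\in L^2(G)$ there is $v\in H^1(G)\cap X_A(G)$ with*

$$
(\lambda+d-\delta)v=f,\qquad \lambda^2\|v\|^2+\|\nabla v\|^2\le\|f\|^2, \tag{5}
$$

*where the norms are those of $L^2(G)$.*

*Proof.* Choose a smooth convex function $\psi\ge0$ with bounded gradient whose zero set is $\overline G$. For example, take unit vectors $a_m$ dense in the sphere, put $b_m=\sup_{x\in G}a_m\cdot x$, and set

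$$
\psi(x)=\sum_{m\ge1}2^{-m}\,\theta(a_m\cdot x-b_m),
$$

where $\theta(s)=0$ for $s\le0$ and $\theta(s)=\int_0^se^{-1/r}\,dr$ for $s>0$.

Extend $f$ by zero. For $t>0$, let $v_t$ be given by Lemma 1 with $V=t\psi$. On $G$ the weight is $1$ and $\delta_{t\psi}=\delta$. Hence $\|f\|_{t\psi}=\|f\|$, and $v_t|_G$ satisfies (5). Along some sequence $t\to\infty$, the forms $v_t|_G$ converge weakly in $H^1(G)$. The limit $v$ also satisfies (5).

It remains to check (1). For $\eta\in C_c^\infty(\mathbb R^n)$ we have $(v_t,d\eta)_{t\psi}=(\delta_{t\psi}v_t,\eta)_{t\psi}$. Split both integrals over $G$ and its complement. By Cauchy–Schwarz and (3),

$$
\bigl|(v_t,d\eta)_{L^2(G)}-(\delta v_t,\eta)_{L^2(G)}\bigr|
\le(1+\lambda^{-1})\,\|f\|\left(\int_{\mathbb R^n\setminus G}\bigl(|\eta|^2+|d\eta|^2\bigr)e^{-t\psi}dx\right)^{1/2}.
$$

The right side tends to $0$ by dominated convergence, since $\psi>0$ off $\overline G$ and $\partial G$ has measure zero. So $v$ satisfies (1). ∎

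## 3. Convex sets with a nearly Euclidean metric

Let $G\subset\mathbb R^n$ be bounded, open and convex, and let $g$ be a Lipschitz metric on $\overline G$.

**Lemma 3.** *For $\lambda>0$, the operator $\lambda+d-\delta_g$ is injective on $X_A(G,g)$.*

*Proof.* We may assume $0\in G$. Let $u\in X_A(G,g)$. For $0<s<1$, the form $u_s(x)=u(sx)$ is defined on a neighbourhood of $\overline G$. As $s\uparrow1$, we have $u_s\to u$ and $du_s=s\,(du)_s\to du$ in $L^2(G)$. Mollifying $u_s$ gives forms $\eta_m\in C^\infty(\overline G)$ with $\eta_m\to u$ and $d\eta_m\to du$ in $L^2(G)$. So (1) holds with $\eta=u$, and therefore

$$
((\lambda+d-\delta_g)u,u)_g=\lambda\|u\|_g^2. \qquad ∎
$$

In particular the form $v$ in Proposition 2 is unique. It thus defines a linear map $S_\lambda:f\mapsto v$.

**Proposition 4.** *There is $\varepsilon>0$, depending only on $n$, such that $X_A(G,g)\subset H^1(G)$ whenever the matrix of $g$ satisfies $|g-I|\le\varepsilon$ on $G$.*

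*Proof.* Write $(u,\eta)_g=\int_G\langle Pu,\eta\rangle\,dx$. The positive matrix $P(x)$ is a smooth function of $g(x)$ and equals $I$ when $g(x)=I$. So $P$ and $P^{-1}$ are Lipschitz.

Let $v\in H^1\cap X_A(G)$. For $\eta\in C^\infty(\overline G)$,

$$
(P^{-1}v,d\eta)_g=(v,d\eta)=(\delta v,\eta)=(P^{-1}\delta v,\eta)_g .
$$

Thus $P^{-1}v\in H^1\cap X_A(G,g)$ and $\delta_gP^{-1}v=P^{-1}\delta v$. It follows that

$$
P(\lambda+d-\delta_g)P^{-1}v=(\lambda+d-\delta)v+Ev,
$$

where

$$
Ev=P\,d(P^{-1}v)-dv=\sum_j(Pe_jP^{-1}-e_j)\,\partial_jv+\sum_jPe_j(\partial_jP^{-1})\,v .
$$

If $\varepsilon$ is small, then $\|Ev\|\le\frac14\|\nabla v\|+C\|v\|$ for some $C=C(g)>0$. Take $\lambda=4C$. By (5), $\|ES_\lambda f\|\le\frac12\|f\|$. Hence

$$
P(\lambda+d-\delta_g)P^{-1}S_\lambda=I+ES_\lambda
$$

is invertible on $L^2(G)$.

So $\lambda+d-\delta_g$ maps the subspace $H^1\cap X_A(G,g)$ onto $L^2(G)$. By Lemma 3 it is injective on all of $X_A(G,g)$. The subspace is therefore the whole space. ∎

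## 4. Almost convex domains are convex in suitable charts

**Lemma 5.** *Let $\Omega$ be an almost convex Lipschitz domain and let $p\in\partial\Omega$. In some smooth chart, $\Omega$ coincides near $p$ with a convex open set.*

*Proof.* The case $n=1$ is trivial. Otherwise take a chart centred at $p$ and a closed cylinder $Q=\{|x'|\le a,\ |x_n|\le b\}$ in which

$$
\Omega\cap Q=\{x\in Q:\ x_n>h(x')\},\qquad |h|<b,\qquad \operatorname{Lip}(h)<L .
$$

Let $K$ be the constant in (2) on $Q$, and put $N=K(1+L^2)^{3/2}$. We show that $h(z)+N|z|^2$ is convex on $\{|z|<a\}$. The shear $(x',x_n)\mapsto(x',x_n+N|x'|^2)$ then gives the required chart.

Suppose it is not convex. Then there are a closed segment $J\subset\{|z|<a\}$ and a function $q(z)=N|z|^2+(\text{affine})$ such that $h+q$ vanishes at the endpoints of $J$ and is positive somewhere on $J$. Let $(z_\ell,y_\ell)$ maximize

$$
\Phi(z,y)=y_n-L|y'-z|+q(z)
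$$

over $J\times(Q\setminus\Omega_\ell)$.

*For some $\ell$ the maximizer is interior.* The compact sets $Q\setminus\Omega_\ell$ decrease to $Q\setminus\Omega$. So a subsequence of $(z_\ell,y_\ell)$ converges to a maximizer $(\bar z,\bar y)$ of $\Phi$ over $J\times(Q\setminus\Omega)$. On that set $y_n\le h(y')$, so $\Phi(z,y)\le h(z)+q(z)$, with equality exactly when $y=(z,h(z))$. Hence $\bar y=(\bar z,h(\bar z))$, and $\bar z$ maximizes $h+q$ on $J$. We can therefore fix $\ell$ such that $z=z_\ell$ is not an endpoint of $J$ and $y=y_\ell$ is interior to $Q$. Write $\rho=\rho_\ell$.

*At $y$ the boundary of $\Omega_\ell$ has slope at most $L$.* Let $\xi_n>L|\xi'|$. The triangle inequality gives $\Phi(z,y+s\xi)>\Phi(z,y)$ for $s>0$. By maximality, $y+s\xi\in\Omega_\ell$ for small $s>0$. Thus $y\in\partial\Omega_\ell$, and $\nabla\rho(y)\cdot\xi\le0$ for all such $\xi$. Since $\nabla\rho(y)\neq0$, this means

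$$
\partial_n\rho(y)<0,\qquad |\nabla_{x'}\rho(y)|\le L\,|\partial_n\rho(y)| .
$$

So near $y$ the set $\{\rho=0\}$ is a $C^2$ graph $x_n=\gamma(x')$, with $|\nabla\gamma(y')|\le L$.

*The curvature bound gives a contradiction.* Let $\omega$ be a unit vector along $J$, and let $\tau=(\omega,\partial_\omega\gamma(y'))$. Differentiating $\rho(x',\gamma(x'))=0$ twice and using (2), we get

$$
\partial_\omega^2\gamma(y')=\frac{D^2\rho(y)[\tau,\tau]}{|\partial_n\rho(y)|}\ge-K(1+L^2)^{3/2}=-N .
$$

Now move $z$ to $z+s\omega$ and $y$ to $(y'+s\omega,\gamma(y'+s\omega))$. For small $|s|$ this pair stays in $J\times(Q\setminus\Omega_\ell)$, and $|y'-z|$ does not change. So $s\mapsto\gamma(y'+s\omega)+q(z+s\omega)$ has a local maximum at $0$. But its second derivative there is at least $-N+2N>0$. ∎

## 5. Proof of the Theorem

Every $p\in\overline\Omega$ has a chart in which $\Omega$ coincides near $p$ with a convex open set. This is trivial for $p\in\Omega$ and is Lemma 5 for $p\in\partial\Omega$. A linear change of coordinates preserves convexity and makes $g(p)=I$. Then, for a small coordinate ball $B$ about $p$, the set $G=\Omega\cap B$ is convex and $|g-I|\le\varepsilon$ on it.

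Let $\chi\in C_c^\infty(B)$ and $u\in X_A(\Omega,g)$. Applying (1) to $\chi\eta$ shows that $\chi u\in X_A(G,g)$, with

$$
d(\chi u)=\chi\,du+d\chi\wedge u,\qquad \delta_g(\chi u)=\chi\,\delta_gu-d\chi\vee u .
$$

By Proposition 4, $\chi u\in H^1$.

If instead $u\in X_R(\Omega,g)$, then in the same way $\chi u\in X_R(G,g)$. The Hodge star of $g$ on the oriented ball $B$ exchanges $d$ and $\delta_g$ up to signs, so it maps $X_R(G,g)$ onto $X_A(G,g)$. It and its inverse have Lipschitz coefficients, so they preserve $H^1$. Hence again $\chi u\in H^1$.

A finite partition of unity on $\overline\Omega$ now gives $X_A(\Omega,g)\subset H^1(\Omega)$ and $X_R(\Omega,g)\subset H^1(\Omega)$. That is,

$$
\mathcal D(H_A^{1/2})=X_A=H^1_A,\qquad \mathcal D(H_R^{1/2})=X_R=H^1_R .
$$

The norm estimate follows from the closed graph theorem applied to these two inclusions. ∎
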